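\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtp}{The Mass-Transport Principle}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\title{Perfect Matchings as IID Factors\\ via the Alternating Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyons and Nazarov that every bipartite non-amenable Cayley graph has a perfect matching that is an automorphism-equivariant factor of IID. A partial matching acts isometrically on factors, so the alternating random walk inherits the spectral bound of simple random walk. This gives one inequality that replaces the vertex expansion, the alternating layers, and the elimination of all short augmenting paths in the original proof.
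\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification.} Primary 37A50, 60C05. Secondary 05C70, 05C81.}
\footnotetext{\emph{Key words and phrases.} Cayley graph, augmenting path, spectral radius, mass transport.}}

\section{Introduction}

A \emph{matching} is a set of pairwise disjoint edges of a graph, and it is \emph{perfect} when it leaves no vertex uncovered. K\"onig (1916, 1926) found one in every bipartite graph whose vertices all have the same finite positive degree. The measurable analogue of his theorem is false, as was shown by Laczkovich (1988) in degree 2 and by Kun (2021) in every higher degree.

Suppose, however, that the vertices of a Cayley graph $G$ carry independent uniform $[0,1]$ labels. A matching is an \emph{$\Aut(G)$-factor} of the labels if it is a measurable function of them that commutes with all automorphisms of $G$. On the line $\mathbb Z$, such a matching cannot be perfect: one edge would determine all the others, whereas correlations in a factor decay. Lyons and Nazarov (2011, Theorem 2.4) proved that non-amenability removes every obstruction.

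\begin{theorem}[Lyons and Nazarov]\label{t.intro}
On every bipartite non-amenable simple Cayley graph $G$, some $\Aut(G)$-factor of independent uniform $[0,1]$ vertex labels is a.s.\ a perfect matching.
\end{theorem}

Their proof enlarges a partial matching by flipping \emph{chains}, that is, augmenting paths. The matchings converge because short chains exist as long as many vertices are unmatched. They establish and use this in three steps. First, a spectral gap is converted into vertex expansion for factors. Second, all chains up to a given length are eliminated, by an infinite procedure whose convergence must itself be checked. Third, the layers reached from the unmatched vertices along alternating paths are shown to grow, which requires knowing that every other layer is an independent set, and hence an analysis of how two alternating paths can meet.

The later treatments that we know also proceed from vertex expansion; see Grabowski, M\'ath\'e, and Pikhurko (2022), Pikhurko (2021), Greb\'{\i}k and Vidny\'anszky (2025), and the brief version in the appendix of Kun (2013). These concern graphs with a measurable bipartition, which a Cayley graph with IID labels does not have. The method has been extended to non-bipartite Cayley graphs by Cs\'oka and Lippner (2017), to unimodular quasi-transitive graphs by Bencs, Hru\v{s}kov\'a, and T\'oth (2024), to point processes by Spinka and Yakir (2026), and to measurable matroids by B\'erczi, Imolay, and Schweitzer (2026).

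We keep the spectral gap, the flipping of chains, and the final summation of Lyons and Nazarov, but need none of the three steps above. Let $\PP$ be the transition operator of simple random walk and $\rho<1$ its spectral radius. Exchanging each matched vertex with its partner defines an isometry $J$ on factors. Therefore $(\PP J)^k$ contracts factors of mean zero by $\rho^k$. If the unmatched vertices have density $u$, then applying this operator to their indicator gives
\[
\Prob[\text{a chain of length less than $2k$ starts at a given vertex}]\ \ge\ u(u-\rho^k).
\]
Since short chains are thus plentiful, finitely many local steps bring $u$ down to $2\rho^k$, and the theorem follows. The only outside result used is Kesten's criterion for amenability.

Several ingredients have earlier sources. The alternating random walk is due to Goel, Kapralov, and Khanna (2013), who bound its hitting time in finite regular bipartite graphs by about $1/u$. Granet and Joos (2023) use the mixing of random walks to study matchings in dense expanders. Our estimate is the calculation behind Hoffman's bound and the expander mixing lemma of Alon and Chung (1988), performed for $(\PP J)^k$ in place of $\PP$. Chains of logarithmic length in finite expanders go back at least to Jerrum and Vazirani (1996). Kun (2013) already accounts for the flipped chains according to the current density of unmatched vertices. We have not seen the contraction of $\PP J$ used to prove Theorem~\ref{t.intro}.

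Section~\ref{s.match} contains the whole proof, including that of the spectral gap. Section~\ref{s.open} raises two questions.

\section{Perfect Matchings}\label{s.match}

Let $G$ be the Cayley graph of a group $\Gamma$ with respect to a finite symmetric generating set, so that $\Gamma$ acts on $G$ by left multiplication. Write $o$ for the identity, $d$ for the degree, and $B_r$ for the ball of radius $r$ about $o$. We assume that $G$ is \emph{non-amenable}: for some $c>0$, at least $c|K|$ edges leave each finite set $K$ of vertices. Put
\[
(\PP f)(x):=\frac1d\sum_{y\sim x}f(y),
\]
and let $\rho>0$ be the norm of $\PP$ on $\ell^2(\Gamma)$. The criterion of Kesten (1959) says that non-amenability is equivalent to $\rho<1$; see also Lyons and Peres (2016, Section 6.2). The $n$-step transition probabilities are matrix entries of $\PP^n$, so
\begin{equation}\label{e.pn}
p_n(x,y)\le\rho^n .
\end{equation}

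Let $\omega\in[0,1]^\Gamma$ be the IID labels, on which automorphisms act by $(\gamma\omega)(x):=\omega(\gamma^{-1}x)$. A measurable function $f(x)=f(x,\omega)$ is a \emph{factor} if $f(\gamma x,\gamma\omega)=f(x,\omega)$ for all $\gamma\in\Aut(G)$. Likewise, a measurable matching $M(\omega)$ is a factor if $M(\gamma\omega)=\gamma M(\omega)$. A factor is \emph{local} if there is a constant $r$ such that its value at each vertex $x$ (for a matching, the set of its edges at $x$) depends only on the labels within distance $r$ of $x$.

All real-valued factors below are bounded and local. For them, put
\[
(f,g):=\E[f(o)g(o)],\qquad \|f\|:=(f,f)^{1/2}.
\]
The law of $f(x)$ does not depend on $x$. In particular, $\PP$ preserves the \emph{mean} $\E f(o)$.

We use the following standard identity; see Benjamini, Lyons, Peres, and Schramm (1999).

\begin{mtp}
Let $F(x,y)=F(x,y,\omega)$ be measurable and invariant under the diagonal action of $\Gamma$. If $F$ is non-negative, or is bounded and vanishes when $x$ and $y$ are far enough apart, then
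\[
\E\sum_x F(o,x)=\E\sum_x F(x,o).
\]
\end{mtp}

\begin{proof}
Translation by $x^{-1}$ gives $\E F(o,x)=\E F(x^{-1},o)$. Sum over $x$.
\end{proof}

We say that $x$ \emph{sends} $F(x,y)$ to $y$.

The spectral gap for factors is well known (Kechris and Tsankov, 2008; Lyons and Nazarov, 2011, Corollary 2.2). The proof below is that of Backhausz, Szegedy, and Vir\'ag (2015), with the Cauchy--Schwarz inequality in place of the spectral theorem.

\begin{lemma}\label{l.gap}
If $f$ is a bounded local factor of mean $0$, then $\|\PP f\|\le\rho\|f\|$.
\end{lemma}

\begin{proof}
We may take $\|f\|=1$. Sending $g(x)h(y)$ from each $x$ to each neighbor $y$ shows that $(g,\PP h)=(\PP g,h)$ for all bounded local factors $g,h$. Hence $\|\PP^nf\|^2=(f,\PP^{2n}f)\le\|\PP^{2n}f\|$. By induction, $\|\PP f\|^n\le\|\PP^nf\|$ when $n$ is a power of 2.

If $f$ has radius $r$, then $\E[f(o)f(x)]$ vanishes for $x\notin B_{2r}$ by independence, and it is always at most 1. So for such $n$, \eqref{e.pn} gives
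\[
\|\PP f\|^{2n}\le(f,\PP^{2n}f)=\sum_x p_{2n}(o,x)\,\E[f(o)f(x)]\le|B_{2r}|\,\rho^{2n}.
\]
Take $2n$-th roots and let $n\to\infty$.
\end{proof}

From now on, $G$ is bipartite. Given a matching $M$, an \emph{augmenting walk} is a walk of odd length between unmatched vertices whose second, fourth, \dots\ edges lie in $M$. A self-avoiding augmenting walk is a \emph{chain} (Berge, 1957). Every closed walk in $G$ has even length, so erasing a loop from an augmenting walk leaves an augmenting walk with the same ends. Thus erasing all loops leaves a chain.

To \emph{flip} a chain is to remove its even-numbered edges from $M$ and insert its odd-numbered edges. The result is a matching that covers the two ends of the chain as well as every vertex covered before.

\begin{lemma}\label{l.chain}
Let $M$ be a local factor matching and $u:=\Prob[o\text{ is unmatched}]$. For every $k\ge1$,
\[
\Prob[\text{a chain of length less than $2k$ starts at $o$}]\ \ge\ u(u-\rho^k).
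\]
\end{lemma}

\begin{proof}
Let $\sigma(x)$ be the partner of $x$, with $\sigma(x):=x$ if $x$ is unmatched, and put $(Jf)(x):=f(\sigma(x))$. Sending $f(x)$, and then $f(x)^2$, from $x$ to $\sigma(x)$ shows that $J$ preserves means and norms. Therefore $T:=(\PP J)^k$ fixes constants, preserves means, and, by Lemma~\ref{l.gap}, contracts factors of mean 0 by $\rho^k$. If $h$ is the indicator of the unmatched vertices, then
\begin{equation}\label{e.key}
(h,Th)=u^2+\bigl(h-u,\,T(h-u)\bigr)\ \ge\ u^2-\rho^k u(1-u)\ \ge\ u(u-\rho^k).
\end{equation}

Now $(Th)(o)$ is the probability, given $\omega$, that $x_k$ is unmatched in the following random walk: $x_0:=o$, $y_i$ is a uniform neighbor of $x_{i-1}$, and $x_i:=\sigma(y_i)$. So $h(o)(Th)(o)$ lies in $[0,1]$. When it is positive, $o$ is unmatched and some trajectory ends at an unmatched vertex $x_k=y_k$. If $j$ is the first index at which $y_j$ is unmatched, then
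\[
x_0,\ y_1,\ x_1,\ \dots,\ x_{j-1},\ y_j
\]
is an augmenting walk of length $2j-1<2k$, and erasing its loops gives a chain from $o$. Hence the probability in the lemma is at least $(h,Th)$.
\end{proof}

We can now prove Theorem~\ref{t.intro}, restated in the present notation.

\begin{theorem}\label{t.match}
If $G$ is a bipartite non-amenable simple Cayley graph, then some factor matching of $G$ is a.s.\ perfect.
\end{theorem}

\begin{proof}
Split each label into a sequence of independent uniform variables, so that each step of the construction can use a fresh variable at every vertex.

Let $M$ be a local factor matching that depends only on the variables used so far, and let $u$ be the probability that $o$ is unmatched. A \emph{$k$-step} modifies $M$ as follows. Call $x$ a \emph{leader} if the fresh variables within distance $4k$ of $x$ are distinct and the largest is at $x$. Each leader at which a chain of length less than $2k$ starts flips one such chain, namely, the one whose sequence of fresh variables is lexicographically first. Leaders are more than $4k$ apart, so these chains are disjoint and the result is again a local factor matching.

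The event that $o$ is a leader has probability $1/|B_{4k}|$ and is independent of $M$. By Lemma~\ref{l.chain}, a $k$-step therefore lowers $u$ by at least $u(u-\rho^k)/|B_{4k}|$. This exceeds $2\rho^{2k}/|B_{4k}|$ as long as $u>2\rho^k$. Hence a finite, non-random number of $k$-steps achieves $u\le2\rho^k$. These steps form \emph{stage $k$}. Start with the empty matching and run stages $1,2,3,\dots$. Matched vertices stay matched and $u\to0$, so a.s.\ every vertex is eventually matched.

Let a leader that flips a chain in stage $k$ send 1 to each of the at most $2k$ vertices of that chain. A vertex does this at most once, and only if it was unmatched when stage $k$ began, which has probability at most $2\rho^{k-1}$. By the Mass-Transport Principle, the expected number of flipped chains through $o$, over all stages, is at most
\[
\sum_{k\ge1}2k\cdot2\rho^{k-1}=\frac4{(1-\rho)^2}<\infty .
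\]
So a.s.\ every vertex changes its partner only finitely often. The edges that lie in the matching from some step onward thus form a perfect matching a.s. This set of edges is a measurable function of $\omega$ and commutes with $\Aut(G)$, because the outcome of every step does.
\end{proof}

\begin{remark}
If $M$ has no chain of length less than $2k$, then \eqref{e.key} gives
\[
u\le\frac{\rho^k}{1+\rho^k}.
\]
For $k=1$, the unmatched vertices form an independent set, and this is Hoffman's bound as in Lyons and Nazarov (2011, Proposition 3.3). For general $k$, their layers give the weaker estimate $u\le\bigl((1+\rho^2)/2\bigr)^{\lfloor(k+1)/2\rfloor}$.
\end{remark}

\begin{remark}
The group structure served only to provide transitivity and the Mass-Transport Principle. The proof therefore applies to every bipartite non-amenable unimodular transitive graph, a case covered by Bencs, Hru\v{s}kov\'a, and T\'oth (2024). It does rely on regularity, so it does not replace the layer argument for the irregular expanding graphings allowed in Remark 2.6 of Lyons and Nazarov (2011).
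\end{remark}

\section{Open Questions}\label{s.open}

Bipartiteness was used only to erase loops. On any non-amenable Cayley graph, \eqref{e.key} still provides many short augmenting walks, but a walk that traverses an odd cycle need not contain a chain. Can the alternating random walk be modified to give a short proof of the theorem of Cs\'oka and Lippner (2017)?

Each stage of the construction is local, but we have given no way to tell from finitely many labels that a vertex has reached its final partner. Can the factor in Theorem~\ref{t.match} always be chosen finitary?

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\newcommand{\rf}{\par\hangindent=.8cm\hangafter=1 }

\rf \textsc{Alon, N.} and \textsc{Chung, F.R.K.} (1988). Explicit construction of linear sized tolerant networks. \emph{Discrete Math.} \textbf{72}, 15--19.

\rf \textsc{Backhausz, \'A., Szegedy, B.}, and \textsc{Vir\'ag, B.} (2015). Ramanujan graphings and correlation decay in local algorithms. \emph{Random Structures Algorithms} \textbf{47}, 424--435.

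\rf \textsc{Bencs, F., Hru\v{s}kov\'a, A.}, and \textsc{T\'oth, L.M.} (2024). Factor-of-iid balanced orientation of non-amenable graphs. \emph{European J. Combin.} \textbf{115}, 103784.

\rf \textsc{Benjamini, I., Lyons, R., Peres, Y.}, and \textsc{Schramm, O.} (1999). Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} \textbf{9}, 29--66.

\rf \textsc{B\'erczi, K., Imolay, A.}, and \textsc{Schweitzer, \'A.} (2026). Measurable matroids: foundations and min--max theorems. Preprint, arXiv:2608.16464.

\rf \textsc{Berge, C.} (1957). Two theorems in graph theory. \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{43}, 842--844.

\rf \textsc{Cs\'oka, E.} and \textsc{Lippner, G.} (2017). Invariant random perfect matchings in Cayley graphs. \emph{Groups Geom. Dyn.} \textbf{11}, 211--243.

\rf \textsc{Goel, A., Kapralov, M.}, and \textsc{Khanna, S.} (2013). Perfect matchings in $O(n\log n)$ time in regular bipartite graphs. \emph{SIAM J. Comput.} \textbf{42}, 1392--1404.

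\rf \textsc{Grabowski, \L., M\'ath\'e, A.}, and \textsc{Pikhurko, O.} (2022). Measurable equidecompositions for group actions with an expansion property. \emph{J. Eur. Math. Soc.} \textbf{24}, 4277--4326.

\rf \textsc{Granet, B.} and \textsc{Joos, F.} (2023). Random perfect matchings in regular graphs. arXiv:2301.10131.

\rf \textsc{Greb\'{\i}k, J.} and \textsc{Vidny\'anszky, Z.} (2025). From descriptive to distributed. arXiv:2502.15347.

\rf \textsc{Jerrum, M.} and \textsc{Vazirani, U.} (1996). A mildly exponential approximation algorithm for the permanent. \emph{Algorithmica} \textbf{16}, 392--401.

\rf \textsc{Kechris, A.S.} and \textsc{Tsankov, T.} (2008). Amenable actions and almost invariant sets. \emph{Proc. Amer. Math. Soc.} \textbf{136}, 687--697.

\rf \textsc{Kesten, H.} (1959). Full Banach mean values on countable groups. \emph{Math. Scand.} \textbf{7}, 146--156.

\rf \textsc{K\"onig, D.} (1916). \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Math. Ann.} \textbf{77}, 453--465.

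\rf \textsc{K\"onig, D.} (1926). Sur les correspondances multivoques des ensembles. \emph{Fund. Math.} \textbf{8}, 114--134.

\rf \textsc{Kun, G.} (2013). Expanders have a spanning Lipschitz subgraph with large girth. Early version of arXiv:1303.4982.

\rf \textsc{Kun, G.} (2021). The measurable Hall theorem fails for treeings. arXiv:2106.02013.

\rf \textsc{Laczkovich, M.} (1988). Closed sets without measurable matching. \emph{Proc. Amer. Math. Soc.} \textbf{103}, 894--896.

\rf \textsc{Lyons, R.} and \textsc{Nazarov, F.} (2011). Perfect matchings as IID factors on non-amenable groups. \emph{European J. Combin.} \textbf{32}, 1115--1125.

\rf \textsc{Lyons, R.} and \textsc{Peres, Y.} (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

\rf \textsc{Pikhurko, O.} (2021). Borel combinatorics of locally finite graphs. In \emph{Surveys in Combinatorics 2021}. Cambridge University Press.

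\rf \textsc{Spinka, Y.} and \textsc{Yakir, O.} (2026). Optimal factor matchings for point processes on non-amenable unimodular graphs. Preprint, arXiv:2601.08983.
\par
\endgroup

\end{document}
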